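# Horizons, shadows and photon rings at strong non-minimal coupling between curvature and electromagnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static charged solutions of Einstein–Maxwell theory with each of the couplings $\alpha_1F^\mu{}_\nu F_{\mu\rho}R^{\nu\rho}$, $\alpha_2F^2R$ and $\alpha_3F_{\mu\nu}F_{\sigma\rho}R^{\mu\nu\sigma\rho}$. Their shadows and photon rings at large coupling were recently computed from a truncated series in $1/r$. We derive the strong-coupling limits from the full field equations, with proofs, and find different behavior in all three cases. For large $|\alpha_1|$ or $|\alpha_2|$ and $0<Q\le M$, there is no asymptotically flat black hole. The solutions end at naked singularities and approach a metric of Fisher–Janis–Newman–Winicour type, whose scalar charge is a universal multiple of $Q$. The shadow radius has a finite limit, which for the $F^2R$ coupling exceeds the Reissner–Nordström value. For large positive $\alpha_3$, we construct black holes of any prescribed mass and nonzero charge. They approach one explicit geometry, with horizon radius $0.746\,\ell$ and shadow radius $1.126\,\ell$, where $\ell=\sqrt{32\pi\alpha_3}$.

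## I. Introduction

The Event Horizon Telescope images of M87* and Sgr A* [1] have made shadows and photon rings [2] a tool for testing gravity. One class of theories to be tested couples the Maxwell field directly to curvature [3]:

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-F^2+a_1F^\mu{}_\nu F_{\mu\rho}R^{\nu\rho}+a_2F^2R+a_3F_{\mu\nu}F_{\sigma\rho}R^{\mu\nu\sigma\rho}\Big],\tag{1}
$$

with $a_i=16\pi\alpha_i$. Vacuum polarization generates such terms [4], and their first-order effect on charged black holes is known [5].

Non-perturbative work on electric black holes has concentrated on the plane $\alpha_1+2\alpha_2+2\alpha_3=0$, where the static equations drop in order [6]. This plane contains Horndeski's coupling [7], whose solutions and perturbations have been studied in detail [8]. None of the three individual couplings lies on it. For these couplings, Bokulić et al. [9] found obstructions to a regular center, which leave the existence of a horizon open.

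The closest earlier work is that of Yin, Gao and Zhang [10]. They expanded the solution through order $r^{-7}$ and used the truncated metric for $a_i\simeq4M^2$ to $256M^2$. They concluded that every coupling enlarges the horizon and that $\alpha_1$ and $\alpha_3$ enlarge the shadow. They also found that $\alpha_2$ shrinks the shadow and spreads the higher-order rings. At large coupling, however, a series in $1/r$ does not control the region where these features form.

In this work we determine the strong-coupling behavior without truncation. As in Ref. [10], we switch on one coupling at a time and take light rays to be null geodesics of the metric. The proofs use a monotonicity formula of Pohozaev type [11] and a shooting argument in the spirit of Ważewski [12].

Sec. II derives the field equations and Sec. III defines the observables. Sec. IV states the two main theorems and compares them with the series solution. Sec. V discusses their scope. The proofs are in Appendices A–C. We use $G=c=1$ and signature $(-,+,+,+)$.

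## II. Field equations for static solutions

We write

$$
g=-U\,dt^2+\frac{d\rho^2}{U}+r^2d\Omega^2,\qquad F_{t\rho}=E,\tag{2}
$$

and denote $d/d\rho$ by a prime. The function $N$ of Ref. [10] is $1/r'$. The invariants in Eq. (1) are

$$
\begin{aligned}
&F^2=-2E^2, && r^2R=-r^2U''-4r(Ur')'+2-2Ur'^2,\\
&F_{\mu\nu}F_{\sigma\rho}R^{\mu\nu\sigma\rho}=2E^2U'', && F^\mu{}_\nu F_{\mu\rho}R^{\nu\rho}=E^2\big[U''+2(Ur')'/r\big].
\end{aligned}
$$

We fix the charge $Q>0$ by a Legendre transformation, which adds $-4QE$ and makes $E$ an independent variable. Integration by parts then gives

$$
\begin{aligned}
\mathscr L&=U'X'+UK+V,\\
X&=r^2\big[1-(a_1+2a_2+2a_3)E^2\big],\\
K&=\big[2-(2a_1+4a_2)E^2\big]r'^2-(2a_1+8a_2)\,rr'(E^2)',\\
V&=2-4a_2E^2+2r^2E^2-4QE .
\end{aligned}\tag{3}
$$

Varying $g_{\rho\rho}$ before fixing the gauge gives the constraint $U'X'+UK=V$.

We call a solution *asymptotically flat with mass $M$* if, as $r\to\infty$,

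$$
U=1-\frac{2M}{r}+o(r^{-1}),\qquad r'\to1,\qquad r^2E\to Q,\qquad r^2(E^2)'\to0.\tag{4}
$$

The series of Ref. [10] has this form.

### A. The $\alpha_1$ and $\alpha_2$ couplings

These two cases can be treated together. Define

$$
(p,q,\kappa)=\begin{cases}(\pm1,\ 0,\ |a_1|/2)&\text{for }\alpha_1,\\ (\pm1/\sqrt3,\ \pm1/\sqrt3,\ \sqrt3\,|a_2|)&\text{for }\alpha_2,\end{cases}\tag{5}
$$

where $\pm$ is the sign of the coupling. We pass to an Einstein frame, as is customary in scalar–tensor theories, by setting

$$
E^2=\frac{1-e^{-2p\chi}}{2p\kappa},\qquad r=se^{p\chi},\qquad U=\tilde Ue^{2q\chi},\qquad d\rho=e^{2q\chi}d\tilde\rho,\tag{6}
$$

with $\chi>0$. Then $X=s^2$ and $K=2s'^2-4qss'\chi'-2s^2\chi'^2$. The rescaling of $U$ cancels the mixed term, and the Lagrangian per unit $\tilde\rho$ becomes

$$
\tilde U_{\tilde\rho}(s^2)_{\tilde\rho}+2\tilde U\big(s_{\tilde\rho}^2-s^2\chi_{\tilde\rho}^2\big)+2+2s^2W-4Qv,\qquad W=E^2e^{2(p+q)\chi},\quad v=Ee^{2q\chi}.\tag{7}
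$$

Subscripts denote derivatives. With $d\tilde\rho=n\,ds$ and $h=n/\tilde U$, the field equations are

$$
n_s=ns\chi_s^2,\qquad \Big(\frac sh\Big)_s=n\big(1+s^2W-2Qv\big),\qquad \Big(\frac{s^2\chi_s}{h}\Big)_s=n\Big(Qv_\chi-\frac{s^2}2W_\chi\Big).\tag{8}
$$

The strength of the electric field thus behaves as a gravitating scalar field $\chi$.

### B. The $\alpha_3$ coupling

For $\alpha_3>0$ we use units in which $\ell=\sqrt{2a_3}=1$. Put

$$
y=r^2E^2,\qquad X=r^2-y,\qquad k=\frac{Q}{r\sqrt y}.
$$

Varying $U$, $X$ and $r$ in Eq. (3), and adding the constraint, we obtain

$$
\begin{gathered}
X''=2r'^2,\qquad U''=2(k-1),\qquad (Ur')'=r-\frac{kX}{r},\\
U'X'+2Ur'^2=V=2+2y-4ky .
\end{gathered}\tag{9}
$$

The first three equations preserve the constraint. The system is invariant under $\rho\to\beta\rho$, $U\to\beta^2U$, and it implies

$$
(UX')'=V,\qquad (Uy')'=2X(1-k)-2+4ky+2Ur'^2.\tag{10}
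$$

## III. Photon dynamics

A null geodesic with impact parameter $b$ obeys

$$
\Big(\frac{d\rho}{d\varphi}\Big)^2=r^4\Big(\frac1{b^2}-\frac U{r^2}\Big).
$$

A photon sphere is a critical point of $U/r^2$. When the only critical point is a nondegenerate maximum, at radius $r_{ps}$, the shadow radius and the Lyapunov exponent per half-orbit are

$$
b_{ps}=\frac r{\sqrt U}\bigg|_{ps},\qquad \gamma=\pi\sqrt{-\frac{r^4}{2}\Big(\frac U{r^2}\Big)''}\,\bigg|_{ps}.\tag{11}
$$

The ratio of successive high-order ring spacings tends to $e^{-\gamma}$ [2]. For Schwarzschild, $b_{ps}=3\sqrt3M$ and $\gamma=\pi$. If rays with $b<b_{ps}$ end on a singularity, we still call $b_{ps}$ the shadow radius.

## IV. Theoretical analysis at strong coupling

### A. Effects of the $\alpha_1$ and $\alpha_2$ couplings

Appendix A defines a pure number $c_0$ through a parameter-free differential equation and proves that

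$$
\sqrt{2/3}<c_0<2 .
$$

In terms of it, set

$$
\sigma=\frac{c_0Q}{\sqrt2},\qquad \eta=\sqrt{M^2+\sigma^2},\qquad m=2M+(p-q)\sigma .\tag{12}
$$

**Theorem 1.** *Fix $0<Q\le M$, and let only $\alpha_1$ or only $\alpha_2$ be nonzero. For all sufficiently large $|\alpha_i|$ the following hold.*

*(a) Asymptotically flat solutions of the form (2) with mass $M$ and charge $Q$ exist. None has a horizon, and each ends at a naked curvature singularity.*

*(b) As $|\alpha_i|\to\infty$, these solutions converge, locally uniformly for $0<x<\infty$, to*

$$
U=e^{-2(M-q\sigma)x},\qquad r=\frac{\eta\,e^{(M+p\sigma)x}}{\sinh\eta x},\qquad d\rho=-\frac{\eta^2e^{2q\sigma x}}{\sinh^2\eta x}\,dx .\tag{13}
$$

*(c) If $m>\eta$, each solution has exactly one photon sphere. With $Y=(m+\eta)/(m-\eta)$,*

$$
r_{ps}\to\sqrt{m^2-\eta^2}\;Y^{\frac{M+p\sigma}{2\eta}},\qquad b_{ps}\to b_\infty=\sqrt{m^2-\eta^2}\;Y^{\frac m{2\eta}},\qquad \gamma\to\pi Y^{\frac{(p-q)\sigma}{2\eta}}.\tag{14}
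$$

Since $\sigma<\sqrt2M$, the condition $m>\eta$ is automatic except for $\alpha_1<0$. In that case it reads $\sigma<3M/4$, which holds whenever $Q\le M/2$.

In the Einstein frame, Eq. (13) is the Fisher–Janis–Newman–Winicour solution [13] in Bronnikov's harmonic coordinate [14]. Its optical potential is

$$
\frac U{r^2}=\frac{e^{-2mx}\sinh^2\eta x}{\eta^2},\tag{15}
$$

with a maximum at $e^{2\eta x}=Y$. Inserting this into Eq. (11) gives the values in Eq. (14). For $\alpha_2$ the two frames are conformal, so $b_\infty$ and $\gamma$ are the known values for that solution [15]. The new statement is that the theory (1) approaches this metric, with a scalar charge fixed by $Q$.

**Corollary.** *Let $b_{RN}$ be the Reissner–Nordström shadow radius with the same $M$ and $Q$. Then*

$$
\begin{aligned}
\alpha_1\to+\infty:&\qquad 3\sqrt3M<b_\infty<\infty, && \lim\gamma>\pi,\\
\alpha_2\to\pm\infty:&\qquad b_{RN}<b_\infty<3\sqrt3M, && \lim\gamma=\pi .
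\end{aligned}\tag{16}
$$

*Proof.* The statements about $\gamma$ follow from Eq. (14). For $\alpha_1>0$ we have $\eta-M<\sigma$ and $\sinh(\eta x)/\eta\le e^{(\eta-M)x}\sinh(Mx)/M$. Hence the potential (15) lies strictly below its Schwarzschild value at $\sigma=0$.

For $\alpha_2$, put $\tau=\eta^2/4M^2$. Eq. (14) gives

$$
\ln\frac{b_\infty}{2M}=G(\tau)=1-\sum_{j\ge1}\frac{\tau^j}{2j(2j+1)} .
$$

The function $G$ is decreasing and concave, and $0<\tau-\tfrac14<Q^2/2M^2\le\tfrac12$. Its endpoint values are $G(\tfrac14)=\ln\frac{3\sqrt3}2$ and $G(\tfrac34)=\frac2{\sqrt3}\ln(2+\sqrt3)-\ln2$. Therefore

$$
0<\ln\frac{3\sqrt3M}{b_\infty}<\big[G(\tfrac14)-G(\tfrac34)\big]\frac{Q^2}{M^2}<0.13\,\frac{Q^2}{M^2}.
$$

On the other hand, $d\ln b_{RN}/dQ^2=-1/[2(Mr_{ps}-Q^2)]\le-1/(6M^2)$. Thus $\ln(3\sqrt3M/b_{RN})\ge Q^2/6M^2$, and $b_{RN}<b_\infty$. ∎

### B. Effects of the $\alpha_3$ coupling

Let $P$ be the conical Legendre function that solves $[(1-\rho^2)P']'=P$ and is regular at $\rho=-1$:

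$$
P(\rho)=\sum_{j\ge0}p_j\Big(\frac{1+\rho}2\Big)^j,\qquad p_0=1,\qquad p_{j+1}=\frac{j^2+j+1}{(j+1)^2}\,p_j .\tag{17}
$$

**Theorem 2.** *Let $\alpha_1=\alpha_2=0$ and $\ell=\sqrt{32\pi\alpha_3}>0$. There is an $\epsilon_*>0$ such that, whenever $|M|<\epsilon_*\ell$ and $0<Q<\epsilon_*\ell$, an asymptotically flat black hole with mass $M$ and charge $Q$ exists. It has a regular nondegenerate horizon and exactly one photon sphere. As $M/\ell\to0$ and $Q/\ell\to0$, these black holes converge, in units of $\ell$, to*

$$
(U,r)=\begin{cases}\big(1-\rho^2,\ P(\rho)/P'(0)\big),&-1\le\rho\le0,\\ \big(1,\ \rho+P(0)/P'(0)\big),&\rho\ge0.\end{cases}\tag{18}
$$

*Let $\rho_*$ be the unique zero of $(1-\rho^2)P'+\rho P$ in $(-1,0)$. Then*

$$
\frac{r_H}\ell\to\frac1{P'(0)},\qquad \frac{r_{ps}}\ell\to\frac{P(\rho_*)}{P'(0)},\qquad \frac{b_{ps}}\ell\to\hat b=\frac{P(\rho_*)}{P'(0)\sqrt{1-\rho_*^2}},\qquad \gamma\to\pi\hat b\sqrt{2-3\rho_*^2}.\tag{19}
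$$

Summing the series (17) gives $P'(0)\simeq1.3400$, $\rho_*\simeq-0.4637$ and $P(\rho_*)\simeq1.3365$. Hence

$$
r_H\simeq0.746\,\ell,\qquad r_{ps}\simeq0.997\,\ell,\qquad b_{ps}\simeq1.126\,\ell,\qquad \gamma\simeq1.310\,\pi .\tag{20}
$$

Any fixed $M$ and $Q>0$ are covered once $\alpha_3$ is large, including $Q>M$ and $M\le0$. To leading order the shadow depends on neither. The limiting spacetime is flat outside $r\simeq1.352\,\ell$. Between this radius and the horizon, its $(t,\rho)$ part is two-dimensional de Sitter space.

### C. Comparison with the series solution

The table lists the behavior as $\alpha_i\to+\infty$ at fixed $M$ and $Q$. The series entries follow by keeping the dominant terms of the truncated $U$ and $N$ in Ref. [10].

| Coupling | Method | Horizon radius | Shadow radius | Limit of $\gamma$ |
|---|---|---|---|---|
| $\alpha_1$ | series | $\propto\alpha_1^{1/5}$ | $\propto\alpha_1^{1/5}$ | $0$ |
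| | Theorem 1 | no horizon | finite, above $3\sqrt3M$ | above $\pi$ |
| $\alpha_2$ | series | finite | $\propto\alpha_2^{-1/2}$ | $0$ |
| | Theorem 1 | no horizon | between $b_{RN}$ and $3\sqrt3M$ | $\pi$ |
| $\alpha_3$ | series | $\propto\alpha_3^{2/7}$ | $\propto\alpha_3^{2/7}$ | $3\sqrt7\,\pi/5$ |
| | Theorem 2 | $0.746\sqrt{32\pi\alpha_3}$ | $1.126\sqrt{32\pi\alpha_3}$ | $1.310\,\pi$ |

For $\alpha_1$ and $\alpha_2$, the electric field departs from the Coulomb law at $r\sim(|a_i|Q)^{1/3}\gg M$, well outside the photon sphere. In particular, the shrinking shadow and the widely spaced rings found for $F^2R$ do not survive in the limit. The shadow ends up larger than at zero coupling, and the spacing ratio takes the Schwarzschild value $e^{-\pi}$.

For $\alpha_3$, the growth of the horizon and shadow found in Ref. [10] is confirmed, with a different exponent. The failure of the series also shows in a bound that holds for every charged black hole with $\alpha_3>0$. Eq. (9) gives $U''>-2/\ell^2$, and integrating twice from the horizon gives

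$$
U'_H\le\frac{2}{\ell}\sqrt{\sup U}.\tag{21}
$$

The geometry (18) saturates this bound. The truncated metric has $\sup U=1$ and $U'_H\propto\alpha_3^{-2/7}$, so it violates the bound at large $\alpha_3$.

## V. Conclusion and discussion

We have obtained strong-coupling limits for all three couplings from the full static equations. The Ricci-tensor and Ricci-scalar couplings remove the horizon and leave a shadow of order $M$. The Riemann coupling admits black holes whose horizon and shadow are set by the coupling length alone. The limiting photon-sphere radii, shadow radii and ring spacings are given by Eqs. (14) and (19).

The thresholds in the two theorems are not computed. The theorems therefore fix the large-coupling behavior, but give no error bars at the particular couplings imaged in Ref. [10]. Theorem 1 covers every solution obeying Eq. (4), whereas Theorem 2 constructs a family and does not exclude other branches.

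We have treated Eq. (1) as a classical theory in its own right. If it is instead the start of an effective-field-theory expansion, the omitted operators may matter in this regime. We make no stability claim, and the negative masses allowed by Theorem 2 call for such an analysis. Mixed couplings and the polarization-dependent propagation of electromagnetic waves [4, 16] on these backgrounds also remain to be studied.

## Appendix A: The limiting equation for the electric field

With a dot denoting $d/d\ln\xi$, consider the following system for $u>0$:

$$
\dot u=u-J,\qquad \dot J=\frac{z(z-1)}u,\qquad z=\sqrt{\xi^3u}.\tag{A1}
$$

**Lemma.** *At most one solution satisfies $z\to1$ and $J\to0$ as $\xi\to\infty$. Such a solution extends to all $\xi>0$, with $0<u,J\le5/2$ and $z<3$. As $\xi\to0$, both $u$ and $J$ tend to a number $c_0$ with $2/3<c_0^2<4$.*

Existence is shown in Appendix B.

*Monotonicity.* Since $\dot z=z(4u-J)/2u$, the derivative of $(z-1)^2$ is $(4u-J)\dot J$. It follows that

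$$
H_0=(z-1)^2+\tfrac12(J-4u)^2-6u^2\qquad\text{obeys}\qquad \dot H_0=4(u-J)^2 .\tag{A2}
$$

As $H_0(\infty)=0$, we have $H_0\le0$, and so

$$
|z-1|\le\sqrt6\,u=\frac{\sqrt6\,z^2}{\xi^3},\qquad \frac u2<J<8u .\tag{A3}
$$

Thus $|\dot u/u|<7$, and the solution extends to all $\xi>0$ with $u,J>0$.

*Bounds.* The derivative of $J^2+2(z-1)^2$ is $8z(z-1)$. Integrating this and the first equation of (A1) gives

$$
J^2+2(z-1)^2=8\int_\xi^\infty z(1-z)\frac{d\xi'}{\xi'},\qquad u=\xi\int_\xi^\infty \frac{J\,d\xi'}{\xi'^2}.\tag{A4}
$$

Fix $\xi_0>0$, and let $\bar J$ be the larger of $5/2$ and $\sup_{\xi\ge\xi_0}J$. For $\xi\ge\xi_0$ we have $u\le\bar J$, and Eq. (A3) gives

$$
z(1-z)\le\min\Big\{\sqrt{\bar J}\,\xi^{3/2},\ \tfrac14,\ \sqrt6\,\xi^{-3}\Big\}.
$$

Integrating this bound over all $\xi>0$ yields

$$
J^2+2(z-1)^2\le2+\tfrac23\ln\big(64\sqrt6\,\bar J\big).\tag{A5}
$$

At $\bar J=5/2$ the right side is below $6$, because $160\sqrt6<e^6$. It is then below $\bar J^2$ for all $\bar J\ge5/2$. Hence $\bar J=5/2$ for every $\xi_0$, and $z<3$.

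It follows that $z=O(\xi^{3/2})$ as $\xi\to0$. By Eq. (A4), $J$ and $u$ have a common limit $c_0$. Eq. (A5) gives $c_0^2+2<6$, and Eq. (A2) gives $1-\tfrac32c_0^2=H_0(0)<0$.

*Uniqueness.* Eq. (A1) is equivalent to $u_{\xi\xi}=(\xi u)^{-1/2}-\xi$. The difference $D$ of two solutions obeys $D_{\xi\xi}=-\xi^4D/(2\bar z^3)$, where $\bar z$ lies between their values of $z$. By Eq. (A3), the quantity $\mathcal E=D_\xi^2+\xi^4D^2/2$ satisfies

$$
\mathcal E_\xi\ge-\big(3\sqrt3+o(1)\big)\,\mathcal E/\xi .
$$

So $\xi^6\mathcal E$ is eventually nondecreasing. But Eq. (A3) also gives $D=O(\xi^{-6})$ and $D_\xi=O(\xi^{-4})$, so that $\mathcal E=O(\xi^{-8})$. Hence $D=0$. ∎

## Appendix B: Proof of Theorem 1

We follow a solution of Eq. (8) inward from infinity. All $O$-constants are independent of $\kappa$.

### 1. Variables and metric estimates

Put $L=(\sqrt2\kappa Q)^{1/3}$, $\xi=s/L$ and $\delta=M/s$, and define

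$$
u=\frac{\sqrt2\,s\chi}Q,\qquad J=-\frac{\sqrt2\,s^2\chi_s}{Qh},\qquad z=\frac{s^2W_\chi}{2Qv_\chi}.
$$

With a dot denoting $d/d\ln s$, Eq. (8) gives exactly

$$
\dot u=u-hJ,\qquad \dot J=\frac{z(z-1)}{\Lambda u},\qquad \dot z=\frac{z(4u-\Gamma J)}{2u},\tag{B1}
$$

where

$$
\Lambda=\frac{W_\chi}{4n\chi v_\chi^2},\qquad \Gamma=2h\chi\,\partial_\chi\ln\frac{W_\chi}{v_\chi}.
$$

Both $W$ and $v^2$ equal $\chi/\kappa$ times an analytic function of $\chi$ that is $1$ at $\chi=0$. Hence $n\Lambda$, $\Gamma/h$ and $z^2/(\xi^3u)$ are analytic functions of $\chi$, independent of $\kappa$ and equal to $1$ at $\chi=0$. The conditions (4) imply $z\to1$, $u\to0$, $J\to0$ and $n\to1$ at infinity.

Take $s_1$ to be a large fixed multiple of $M$. Suppose that $u,|J|,z\le3$ on $[s,\infty)$ for some $s\ge s_1$. Then $\chi$ and $\dot\chi$ are $O(\delta)$, while $s^2W$ and $Qv$ are $O(\delta^2)$. Integrating the first two equations of (8) from infinity gives

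$$
n=1+O(\delta^2),\qquad \frac1h=1-2\delta+O(\delta^2),\qquad \Lambda-1,\ \Gamma-1,\ \dot\Lambda,\ \dot\Gamma=O(\delta).\tag{B2}
$$

### 2. Far zone

We adapt Eq. (A2) to the curved metric by defining

$$
H=(z-1)^2+\Lambda\big(\tfrac12\Gamma J^2-4uJ\big)+(2-A\delta)u^2,
$$

with a constant $A$. By Eq. (B1), the terms containing $\dot J$ cancel in $\dot H$. When $A\delta\le1$, Eq. (B2) then gives

$$
\begin{aligned}
\dot H&=4(u-J)^2+A\delta\big[u^2-2u(u-J)\big]+O(\delta)(u^2+J^2)\\
&\ge(4-2A\delta-C\delta)(u-J)^2+\big(\tfrac12A-C\big)\delta u^2,
\end{aligned}
$$

with $C$ independent of $A$. Choose $A=2C$. For large $\kappa$, $\delta$ is uniformly small on $\xi\ge3$, so $\dot H\ge0$ there. Since $H(\infty)=0$, we get $H\le0$, and therefore

$$
|z-1|\le3z^2/\xi^3,\qquad 0<J<8u .\tag{B3}
$$

On $\xi\ge3$ these inequalities prevent $z$ from reaching $2$. They then give $z>1/2$, $u<1/6$ and $J<4/3$. The assumed bounds are thus improved, and by continuity they hold on all of $\xi\ge3$.

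This estimate also proves existence. Start at a large radius $s_*$ with $n=1$, $1/h=1-2M/s_*$, $z=1$ and $J=4u$. Then $H(s_*)<0$, and Eqs. (B2) and (B3) hold on $[3L,s_*]$ uniformly in $s_*$. By the Arzelà–Ascoli theorem, a subsequence converges as $s_*\to\infty$ to a solution obeying Eq. (4).

Now let $\kappa\to\infty$ along any sequence of asymptotically flat solutions. A subsequence of $(u,J)$ converges on compact subsets of $\xi\ge3$. The limit solves Eq. (A1), with $z\to1$ and $J\to0$ by Eq. (B3). This proves existence in the Lemma, and its uniqueness shows that the whole sequence converges. By continuous dependence, the convergence extends to $\xi\ge\theta$ for every fixed $\theta>0$.

### 3. Intermediate zone

Take $\theta$ small, so that $u$ and $J$ are close to $c_0$ at $s=\theta L$. On $s_1\le s\le\theta L$, as long as $u,J\in[\frac12,3]$, both $z$ and $\dot J$ are $O(\xi^{3/2})$. Hence

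$$
J(s)=J(\theta L)+O(\theta^{3/2}),\qquad u(s)=\frac{s}{\theta L}\,u(\theta L)+s\int_s^{\theta L}\frac{hJ\,ds'}{s'^2}.
$$

The second formula is a weighted mean of $u(\theta L)$ and $hJ$. Since $0.8<c_0<2$, both $u$ and $J$ stay strictly inside $[\frac12,3]$ down to $s_1$.

Letting $\kappa\to\infty$ and then $\theta\to0$, we find $J\to c_0$ on bounded ranges of $s\ge s_1$. On these ranges $W\to0$ and $v\to0$. Every limit therefore solves the massless-scalar equations with $s^2\chi_s/h=-\sigma$. By the uniform estimates of step 1, it has mass $M$ and $\chi(\infty)=0$.

### 4. Inner zone

Put $x=\int_s^\infty h\,ds/s^2$, $\lambda=\ln\tilde U$ and $\mu=\ln(s^2\tilde U)$. The equations of the Lagrangian (7) become

$$
\chi_{xx}=e^\mu\big(Qv_\chi-\tfrac12s^2W_\chi\big),\qquad \lambda_{xx}=2e^\mu s^2W,\qquad \mu_{xx}=e^\mu\big(2+4s^2W-4Qv\big),\tag{B4}
$$

with $s^2=e^{\mu-\lambda}$. For $W=v=0$ the constraint is $\mu_x^2=\lambda_x^2+4\chi_x^2+4e^\mu$. The limit found in step 3 is thus

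$$
\chi=\sigma x,\qquad \lambda=-2Mx,\qquad e^\mu=\eta^2/\sinh^2\eta x ,\tag{B5}
$$

which is Eq. (13).

When $\chi$ is bounded away from zero,

$$
v,\ |v_\chi|\le C\kappa^{-1/2}e^{2\chi/\sqrt3},\qquad W,\ |W_\chi|\le C\kappa^{-1}e^{4\chi/\sqrt3}.
$$

Continuous dependence therefore gives $C^2$ convergence on every bounded $x$-interval inward of $s_1$. This proves (b).

The right sides of Eq. (B4) are bounded by a constant times the sum of the exponentials of

$$
\mu,\qquad \mu+\frac{2\chi}{\sqrt3},\qquad 2\mu-\lambda+\frac{4\chi}{\sqrt3}.
$$

On the solution (B5), the slopes of these three functions tend to

$$
-2\eta,\qquad -2\eta+\frac{2\sigma}{\sqrt3},\qquad -4\eta+2M+\frac{4\sigma}{\sqrt3}.
$$

All three are negative, the last because $M+2\sigma/\sqrt3\le\sqrt{7/3}\,\eta$.

Given a small $\epsilon$, choose $x_2$ where the three exponentials are below $\epsilon$ and $(\chi_x,\lambda_x,\mu_x)$ is within $\epsilon$ of $(\sigma,-2M,-2\eta)$. The same holds for the exact solution when $\kappa$ is large. Beyond $x_2$, as long as $\chi_x>0$ and the three slopes stay below half their limiting values, Eq. (B4) changes $(\chi_x,\lambda_x,\mu_x)$ by only $O(\epsilon)$. These conditions therefore persist. The solution exists for all $x$, and its first derivatives converge uniformly to those of Eq. (B5) inward of $s_1$.

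### 5. Singularity and photon sphere

We have $U>0$ for all $x$. The end $x=\infty$ lies at finite affine distance $\int e^{\mu+2q\chi}dx$ along radial light rays. It also lies at finite tortoise distance $\int s^2dx$, because $\eta>M$.

Near this end, $(\ln r)_x$ is close to $M-\eta+p\sigma$. This number is negative for $p<0$. It is positive for $p=1$, and also for $p=1/\sqrt3$ because $\sigma<\sqrt3M$. Hence $|r'|=|r_x|e^{-\mu-2q\chi}$ grows exponentially, at a rate close to $M+\eta+(p-2q)\sigma>0$.

If $r''/r$ were bounded on this finite $\rho$-interval, $r'$ would be bounded too. So $r''/r$ is unbounded. Since $-2r''/r$ is the Ricci tensor contracted twice with the tangent of the ray, the end is a curvature singularity. No horizon separates it from infinity, which proves (a).

For $s\ge s_1$, the estimates of step 1 give $d\ln(U/r^2)/d\ln s=-2+O(\delta)<0$. Further in, $[\ln(U/r^2)]_x$ converges to $2(\eta\coth\eta x-m)$, uniformly and locally in $C^1$. For $m>\eta$ this function has one simple zero and a negative limit at infinity. This proves (c). ∎

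## Appendix C: Proof of Theorem 2

We set $\ell=1$ and shoot outward from the horizon.

### 1. Horizon data

Given $r_H>0$ and $X_H<r_H^2$, impose $U=0$, $U'=2$ and $X'=V/2$ at $\rho=-1$. Integrate the first two equations of (9) twice, and write the third as

$$
r'=\frac1U\int_{-1}^\rho\Big(r-\frac{kX}r\Big)d\rho .
$$

The resulting map on $(r,X)$ gains a factor $\rho+1$, so it is a contraction on holomorphic functions in a small disc. This gives a unique solution with an analytic horizon. While $y$, $r$ and $U$ stay positive, it depends continuously on $(r_H,X_H,Q)$, including at $Q=0$.

For $Q=0$ we have $k=0$, $U=1-\rho^2$ and $r=r_HP$. Moreover $y''=2rr''>0$. We label these solutions by the position $\rho_m$ and the value $d$ of the minimum of $y$, continuing formally to $y<0$ when $d<0$. The constraint at $\rho_m$ reads

$$
r_H^2\big[(1-\rho^2)P'^2-2\rho PP'\big]_{\rho_m}=1+d .\tag{C1}
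$$

This determines $r_H$, and integrating $y''=2rr''$ back to $\rho=-1$ determines $X_H$. Both are continuous in $(\rho_m,d)$ near $(0,0)$. We use the same horizon data for $Q>0$.

At $(\rho_m,d)=(0,0)$ the solution is the first line of Eq. (18). Convexity gives $P'(0)=\int_{-1}^0P\,d\rho\le[1+P(0)]/2$, and Eq. (17) gives $P(0)>27/16$. Hence $X_0:=X(0)=[P(0)/P'(0)]^2>3/2$.

Since $X'>0$, we may use $X$ as the coordinate. Put $\Xi=UX'^2$ and $\Sigma=(1+y_X)^2/(2r^2)$. Eqs. (9) and (10) give

$$
\Xi_X=V+\Sigma\,\Xi,\qquad y_{XX}=\Sigma+\frac{2X(1-k)-2+4ky-Vy_X}{\Xi}.\tag{C2}
$$

The reference solution has $y=0$ and $\Xi=4X$ at $X_0$. Fix $X_1\in(3/2,X_0)$ close to $X_0$, and then a small square $|\rho_m|,|d|\le\epsilon_0$. For small $Q$, every solution from the square reaches $X_1$ with

$$
0<y<\tfrac1{400},\qquad y_X<0,\qquad X<\Xi<16X .
$$

### 2. Two invariant regions

For $X\ge X_1$ we have $V\ge2-2Q^2/r^2\ge1$, so $\Xi\ge X$ persists. If $y\le1$ and $|y_X|\le1$, then $V\le4$ and $ky\le Q\le\frac12$, and Eq. (C2) gives $y_{XX}\le6$. Consequently, for $y\le1/16$,

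$$
\big(y_X\mp4\sqrt y\big)_X=y_{XX}-8<0\qquad\text{wherever } y_X=\pm4\sqrt y .\tag{C3}
$$

Consider the two regions

$$
\mathcal A=\{y<\tfrac1{16},\ y_X<-4\sqrt y\},\qquad \mathcal B=\{y_X>0,\ k<\tfrac14\}.
$$

A solution cannot leave $\mathcal A$, by Eq. (C3). It cannot leave $\mathcal B$ either, because there $k$ decreases and Eq. (10) gives $(Uy')'\ge\frac32X-2>0$.

Let $A$ and $B$ be the sets of parameters whose solutions enter $\mathcal A$ and $\mathcal B$ at some $X\ge X_1$. They are disjoint and open in the square. Let $Z$ be the closed set that remains.

At $Q=0$, a solution with $d<0$ enters $\mathcal A$, since $y$ approaches zero with nonzero slope. A solution with $d>0$ enters $\mathcal B$. So for small $Q$, the side $d=-\epsilon_0$ lies in $A$ and the side $d=\epsilon_0$ lies in $B$. By compactness, $d\to0$ uniformly on $Z$ as $Q\to0$.

### 3. Solutions in $Z$ are asymptotically flat

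Take a parameter in $Z$, with $Q>0$ small. Then $y$ can increase only where $k\ge1/4$, and there $y\le16Q^2/X$. Together with Eq. (C3), this gives

$$
y\le\bar y:=\max\{y(X_1),\,16Q^2/X_1\}<\tfrac1{400},\qquad |y_X|\le4\sqrt y .\tag{C4}
$$

Thus $\Sigma<3/(4X)$, and Eq. (C2) preserves $\Xi\le16X$.

Suppose $y$ vanished at a finite $X_*$. Then $\sqrt y\le2(X_*-X)$, so $\int k\,dX$ would diverge. Eq. (C2) would force $y_X\to-\infty$, contradicting Eq. (C4). The solution therefore exists for all $X$, with $y>0$ and $U>0$.

Put $D=y-16Q^2/X$. Where $D>0$ we have $k<1/4$ and $y_X\le0$. Eq. (C2) then gives $y_{XX}\ge1/96$, so $D_{XX}\ge1/100$ for small $Q$. Since $D$ is bounded, it must be decreasing wherever it is positive. Integrating back to $X_1$ from such a point gives $(X-X_1)^2/200\le\bar y$. Hence

$$
y\le\frac{16Q^2}X\qquad\text{for } X\ge X_1+15\sqrt{\bar y}.\tag{C5}
$$

Eqs. (C4) and (C5) remain true if $X_1$ is replaced by any later point.

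At large $X$, Eq. (C2) reads $y_{XX}=2(1-k)X/\Xi+o(1)$. The same convexity argument applies to $y-\beta Q^2/X$ for each $\beta>1$, and to $\beta Q^2/X-y$ for each $0<\beta<1$. It shows that $Xy\to Q^2$, that is, $r^2E\to Q$.

It follows that $k\to1$ and $y_{XX}\to0$. For any $\epsilon>0$ and large $X$, Taylor's formula applied to $y(X-y_X/\epsilon)>0$ gives $y_X^2\le2\epsilon y$. Thus $y_X=o(1/r)$.

Next, $\varpi=X'/(2r)$ satisfies

$$
(\ln\varpi)_X=\frac{y_X+y_X^2}{2r^2}.
$$

Integrate the first term by parts and use Eqs. (C4) and (C5). This gives $\varpi=\varpi_\infty[1+O(Q^2/X)]$ with $\varpi_\infty>0$. We use the scaling symmetry to set $\varpi_\infty=1$. Then $r'=\varpi(1+y_X)\to1$ and $r^2(E^2)'\to0$. Integrating $(UX')_X=V/X'$ gives

$$
UX'=2\sqrt X-4M+O\big(Q^2/\sqrt X\big)\tag{C6}
$$

for a constant $M$, so that $U=1-2M/r+O(r^{-2})$. All the conditions (4) hold. The error terms are uniform on $Z$, so $M$ is continuous on $Z$.

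### 4. Prescribing the mass

Let $Q\to0$ along parameters in $Z$ that converge to $(\rho_m,0)$. Before $\rho_m$, the solutions converge to the $Q=0$ solution. Now apply Eqs. (C4) and (C5) from a point arbitrarily close to $\rho_m$. They show that $y$ and $y_X$ tend to zero uniformly beyond $\rho_m$.

The outer part therefore converges to a Schwarzschild metric. By Eq. (C6) and the constraint,

$$
M\to\tfrac12r\,(1-Ur'^2)\big|_{\rho_m}=-\rho_m\,r_H^3P^2P'\big|_{\rho_m}.\tag{C7}
$$

This has the sign of $-\rho_m$. Hence there is an $M_0>0$ such that, for small $Q$, we have $M>M_0$ on $Z\cap\{\rho_m=-\epsilon_0\}$ and $M<-M_0$ on $Z\cap\{\rho_m=\epsilon_0\}$.

By Tietze's theorem, extend $M$ continuously to these two sides, keeping the inequalities, and then to the whole square. The function

$$
f=\operatorname{dist}(\cdot,B^c)-\operatorname{dist}(\cdot,A^c),
$$

with complements taken in the square, vanishes exactly on $Z$. It has opposite signs on the sides $d=\pm\epsilon_0$.

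The Poincaré–Miranda theorem [17] states that two continuous functions on a square have a common zero if one has opposite signs on the horizontal sides and the other on the vertical sides. Applied to $f$ and $M-M_1$, it gives a black hole of any mass $M_1$ with $|M_1|\le M_0$.

If $M$ and $Q$ both tend to zero, Eq. (C7) forces $(\rho_m,d)\to(0,0)$. Eq. (C1) then gives $r_H\to1/P'(0)$, and so $\varpi_\infty\to1$. This proves the convergence to Eq. (18).

### 5. Photon sphere

Critical points of $U/r^2$ are the zeros of $rU'-2Ur'$. By the constraint, $rU'=(V-2Ur'^2)/(2\varpi)$. The estimates above show that $rU'-2Ur'$ converges uniformly on the whole exterior. Its limit is $-2$ for $\rho\ge0$, and $-2\Theta/P'(0)$ on $[-1,0]$, where

$$
\Theta=(1-\rho^2)P'+\rho P .
$$

On $[-1,0]$ we have $(1-\rho^2)P'=\int_{-1}^\rho P\,d\rho\le(1+\rho)P$, so $P'\le P$. Hence $\Theta'=2P+\rho P'>0$. Since $\Theta(-1)<0<\Theta(0)$, there is exactly one zero $\rho_*$, and it is simple. The convergence is smooth near $\rho_*$, so the photon sphere is unique for small $M$ and $Q$.

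At $\rho_*$ we have $\Theta'=P\,(2-3\rho_*^2)/(1-\rho_*^2)$, and Eq. (11) gives $(\gamma/\pi)^2\to P\Theta'/P'(0)^2$. This yields Eq. (19). ∎
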